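\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\ra}{\mathbin{\triangleleft}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Extensions and Kaplansky's fifth conjecture]{Extensions of semisimple Hopf algebras and Kaplansky's fifth conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over any field, an extension of involutory semisimple Hopf algebras is involutory. More generally, the square of the antipode of a semisimple Hopf algebra is trivial as soon as it is trivial on some Hopf quotient and on the corresponding subalgebra of coinvariants. We also show that triviality of the fourth power of the antipode passes to extensions. This reduces Kaplansky's fifth conjecture, and its weaker form for the fourth power, to simple Hopf algebras. The simple case is left open.
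\end{abstract}

\subjclass[2020]{16T05, 16T20, 18M20}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Hopf algebra is involutory if its antipode satisfies $S^2=\id$. Kaplansky's fifth conjecture \cite{Kap} predicts that every semisimple Hopf algebra has this property. Larson and Radford proved it in characteristic zero \cite{LR1,LR2}. In characteristic $p$, Sommerh\"auser proved it when $p$ is very large compared with the dimension $d$ \cite{Som}. Etingof and Gelaki improved the bound to $p>d^{\varphi(d)/2}$, and proved the conjecture for every $p$ when the Hopf algebra is also cosemisimple \cite{EG}.

Their proof lifts the Hopf algebra to characteristic zero, and the obstructions to lifting vanish because of cosemisimplicity. A semisimple Hopf algebra need not be cosemisimple: functions on a group of order divisible by $p$ are an example. For such Hopf algebras the conjecture is open, and so is the weaker statement $S^4=\id$.

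The basic way to assemble Hopf algebras from smaller ones is to form extensions
\[
\kk\longrightarrow K\longrightarrow H\longrightarrow Q\longrightarrow \kk .
\]
If $K$ and $Q$ are semisimple, then so is $H$. An inductive approach to the conjecture therefore has to begin with the following \emph{extension problem}: if $K$ and $Q$ are semisimple and involutory, is $H$ involutory? This is not a formal question. A Hopf automorphism can be trivial on both $K$ and $Q$ without being trivial, and $S^2$ does behave in this way for some non-semisimple extensions (Example~\ref{ex:radford}). For fusion categories, the related property of being spherical can be lost in a graded extension \cite{LZ,LWZ}. In this article we solve the extension problem, for both $S^2$ and $S^4$. We do not prove Kaplansky's conjecture itself.

\subsection*{Main results}

\subsubsection*{The square of the antipode}
Let $H$ be a semisimple Hopf algebra over an arbitrary field. Let $\pi\colon H\to Q$ be a surjection of Hopf algebras, and let $K=H^{\mathrm{co}\,\pi}$ be its subalgebra of coinvariants. We do not require $K$ to be a Hopf subalgebra. We prove in Theorem~\ref{thm:square} that
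\[
S^2|_K=\id\ \text{ and }\ S_Q^2=\id\qquad\Longrightarrow\qquad S^2=\id .
\]
The condition on $K$ holds automatically if $K$ is commutative, and in particular if $\dim H\le 4\dim Q$ (Corollary~\ref{cor:commutative}).

\subsubsection*{The fourth power of the antipode}
If $K$ is a Hopf subalgebra, so that $H$ is an extension in the usual sense, we prove in Theorem~\ref{thm:fourth} that
\[
S^4|_K=\id\ \text{ and }\ S_Q^4=\id\qquad\Longrightarrow\qquad S^4=\id .
\]

\subsubsection*{Reduction to simple Hopf algebras}
It follows that a semisimple Hopf algebra satisfies $S^2=\id$ (resp.\ $S^4=\id$) if and only if all its composition factors do. Thus each of the two open statements is equivalent to its special case for simple Hopf algebras; see Theorem~\ref{thm:reduction}. In particular, the conjecture holds whenever each composition factor is commutative, cocommutative or cosemisimple. No restriction on the characteristic is involved.

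\subsubsection*{Method}
On a simple $H$-module $V$, the map $S^2$ is implemented by an operator $w$. The commutant $\End_K(V)$ is a $Q$-module algebra with only one invariant functional up to scale, namely $f\mapsto\tr(wf)$. The hypothesis on $Q$ produces further invariant functionals from the regular representation of the commutant. Comparing them expresses the eigenvalues of $w$ as ratios of integers read in $\kk$. A Perron--Frobenius argument over $\mathbb R$ then shows that these ratios all agree. Nothing is lifted to characteristic zero.

Several ingredients have earlier sources. The operator $w$ and the non-vanishing of its trace go back to Larson \cite{Lar}. The invariance of the regular trace under an involutory Hopf algebra is the idea behind Linchenko's theorem on Jacobson radicals \cite{Lin}, and Lemma~\ref{lem:regular} is a twisted form of it. Proposition~\ref{prop:PF} is a case of Skryabin's freeness results \cite{Skr}, which we prove in the Perron--Frobenius style of \cite{ENO}. In characteristic zero, the corresponding Clifford theory was developed by Burciu \cite{Bur}.

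\subsection*{Outlook}
What remains is the case of simple semisimple Hopf algebras that are not cosemisimple. Our argument needs a proper non-trivial quotient and control of $S^2$ on its coinvariants, and it does not supply that control for simple Hopf algebras in general.

\subsection*{Organization}
Section~\ref{sec:prelim} recalls facts on coinvariants and module algebras. Section~\ref{sec:stable} studies subalgebras of $\End(V)$ that are stable under the adjoint action. The two extension theorems are proved in Section~\ref{sec:extensions}. Section~\ref{sec:reduction} contains the reduction to simple Hopf algebras and examples.

\section{Preliminaries}\label{sec:prelim}

Throughout, $H$ is a semisimple Hopf algebra over a field $\kk$. It is finite-dimensional and separable, and $S$ is bijective. Semisimplicity, the formation of coinvariants and the identities $S^{2j}=\id$ are unaffected by extension of scalars. We therefore assume that $\kk$ is algebraically closed. We write $\Delta(h)=h_1\otimes h_2$. The Hopf algebra $H^{\cop}$ has the opposite coproduct and antipode $S^{-1}$.

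\subsection{Quotients and coinvariants}
Let $\pi\colon H\to Q$ be a surjection of Hopf algebras, and put
\[
K=H^{\mathrm{co}\,\pi}=\{x\in H\mid x_1\otimes\pi(x_2)=x\otimes 1\},\qquad K^+=K\cap\ker\eps .
\]
It follows from the definition that $K$ is a subalgebra and that
\begin{equation}\label{eq:K}
\Delta(K)\subseteq H\otimes K,\qquad S^2(K)=K,\qquad h_1KS(h_2)\subseteq K\quad(h\in H).
\end{equation}
We use the following standard consequences of the Nichols--Zoeller theorem \cite{NZ} and its extension to coideal subalgebras.
\begin{enumerate}
\item[(F1)] One has $\ker\pi=K^+H$ and $\dim H=\dim K\cdot\dim Q$ \cite{Sch,Skr}.
\item[(F2)] Every left $(H,K)$-Hopf module is a free $K$-module \cite[Theorem~6.1]{Skr}.
\end{enumerate}

\begin{lemma}\label{lem:Kss}
The algebras $Q$ and $K$ are semisimple.
\end{lemma}
\begin{proof}
The algebra $Q$ is a quotient of $H$. If $M$ is a $K$-module, then $H\otimes M$, with the diagonal action of $K$ and the coaction $\Delta\otimes\id$, is a Hopf module. It is free over $K$ by (F2). The trivial $H$-module is a direct summand of $H$, so $M$ is a direct summand of $H\otimes M$. Hence every $K$-module is projective.
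\end{proof}

If $K$ is a Hopf subalgebra, we call $H$ an \emph{extension} of $Q$ by $K$. Every normal Hopf subalgebra $K\subseteq H$ arises in this way, with $Q=H/K^+H$ \cite{Sch}. In general the coinvariants of $\pi\colon H^{\cop}\to Q^{\cop}$ are $S(K)$. For an extension they are therefore again $K$.

\subsection{Module algebras}
Let $A$ be a finite-dimensional right $H$-module algebra, with action $\ra$. A functional $\psi\colon A\to\kk$ is \emph{invariant} if $\psi(f\ra h)=\eps(h)\psi(f)$. Since $A$ is a semisimple $H$-module, restriction identifies the invariant functionals with the dual of the space of invariants $A^H$. In particular, suppose that $A^H=\kk1$. Then there is a non-zero invariant functional, it is unique up to a scalar, and it does not vanish at $1$.

Let $L_f\colon A\to A$ denote left multiplication by $f$.

\begin{lemma}\label{lem:regular}
Let $\gamma\colon A\to A$ be a linear map such that $\gamma(x\ra h)=\gamma(x)\ra S^{-2}(h)$ for all $x\in A$ and $h\in H$. Then $f\mapsto\tr(\gamma L_f)$ is an invariant functional.
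\end{lemma}
\begin{proof}
Write $\rho(h)x=x\ra h$, so that $\rho(hh')=\rho(h')\rho(h)$. We have
\[
\bigl(f\,(x\ra S^{-1}(h_2))\bigr)\ra h_1=(f\ra h_1)\bigl(x\ra S^{-1}(h_3)h_2\bigr)=(f\ra h)\,x ,
\]
that is, $L_{f\ra h}=\rho(h_1)L_f\,\rho(S^{-1}(h_2))$. By cyclicity of the trace and the hypothesis on $\gamma$,
\[
\tr(\gamma L_{f\ra h})=\tr\bigl(\rho(S^{-1}(h_2))\,\rho(S^{-2}(h_1))\,\gamma L_f\bigr)
=\tr\bigl(\rho(S^{-2}(h_1)S^{-1}(h_2))\,\gamma L_f\bigr).
\]
Finally, $S^{-2}(h_1)S^{-1}(h_2)=S^{-1}(h_2S^{-1}(h_1))=\eps(h)1$.
\end{proof}

\subsection{The square of the antipode on a simple module}
Let $V$ be a simple left $H$-module. We use the same letter for an element of $H$ and for its action on $V$. The adjoint action
\[
f\ra h=S(h_1)\,f\,h_2
\]
makes $\End(V)$ a right $H$-module algebra, and
\begin{equation}\label{eq:commute}
f\,h=h_1\,(f\ra h_2).
\end{equation}
Hence its invariants are $\End_H(V)=\kk1$. Fix a non-zero invariant functional on $\End(V)$ and write it as
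\[
\phi(f)=\tr(wf),\qquad w\in\End(V).
\]

\begin{lemma}\label{lem:w}
The operator $w$ is invertible, $\tr(w)\neq0$, and $h\,w=w\,S^2(h)$ for all $h\in H$.
\end{lemma}
\begin{proof}
We have $\tr(w)=\phi(1)\ne0$. Invariance of $\phi$ means that $h_2\,w\,S(h_1)=\eps(h)w$. Since $S(h_2)S^2(h_1)=\eps(h)1$, we get
\[
h\,w=h_3\,w\,S(h_2)S^2(h_1)=w\,S^2(h).
\]
Thus $\ker w$ is a proper submodule of $V$, so it is zero.
\end{proof}

By Schur's lemma, the last identity determines $w$ up to a scalar. In particular, the corresponding operator for $H^{\cop}$ can be taken to be $w^{-1}$. Since $H$ is semisimple, $S^{2j}=\id$ if and only if $w^j$ is a scalar for every simple $V$.

Put $\sigma(f)=w^{-1}fw$. Then
\begin{equation}\label{eq:sigma}
\sigma(f\ra h)=\sigma(f)\ra S^2(h),\qquad \phi(xy)=\phi(\sigma(y)\,x).
\end{equation}

\section{Stable subalgebras of endomorphism algebras}\label{sec:stable}

In this section we fix a simple $H$-module $V$, with $w$, $\phi$ and $\sigma$ as above. Section~\ref{ss:structure} factors $w$ along a stable subalgebra. Section~\ref{ss:traces} derives identities in $\kk$ between the factors, and Section~\ref{ss:PF} gives an identity between integers. Section~\ref{ss:commutant} supplies the example to which these results will be applied.

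\subsection{Factorization of $w$}\label{ss:structure}

\begin{definition}
A \emph{stable subalgebra} is a semisimple unital subalgebra $E\subseteq\End(V)$ such that $E\ra H\subseteq E$ and $\sigma(E)=E$.
\end{definition}

Let $E$ be a stable subalgebra. Note that $E^H=\kk1$. Decompose
\begin{equation}\label{eq:decomp}
V=\bigoplus_i W_i\otimes M_i,\qquad E=\bigoplus_i\, \id_{W_i}\otimes\End(M_i),
\end{equation}
where the $M_i$ are the simple $E$-modules and the $W_i$ are the multiplicity spaces. We write $f=(f_i)$ for elements of $E$.

\begin{lemma}\label{lem:simple}
The only $H$-stable two-sided ideals of $E$ are $0$ and $E$.
\end{lemma}
\begin{proof}
Let $I\ne0$ be such an ideal. By \eqref{eq:commute}, the subspace $\{v\in V\mid Iv=0\}$ is an $H$-submodule. It is proper, hence zero. Since $E$ is semisimple, $I=Ee$ for a central idempotent $e$. This ideal annihilates $(1-e)V$, so $e=1$.
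\end{proof}

\begin{proposition}\label{prop:factor}
There are $a_i\in GL(W_i)$ and $b_i\in GL(M_i)$ such that $w=\bigoplus_i a_i\otimes b_i$. Moreover, $\tr(a_i)\neq0$ for every $i$.
\end{proposition}
\begin{proof}
Let $I=\{f\in E\mid \phi(Ef)=0\}$. This is a left ideal, and it is a right ideal by \eqref{eq:sigma}. It is $H$-stable because
\[
\phi\bigl(x\,(f\ra h)\bigr)=\phi\Bigl(\bigl((x\ra S(h_1))\,f\bigr)\ra h_2\Bigr)=\phi\bigl((x\ra S(h))\,f\bigr).
\]
As $\phi(1)\ne0$, Lemma~\ref{lem:simple} gives $I=0$. Thus the form $(x,y)\mapsto\phi(xy)$ is non-degenerate on $E$.

If $z$ is central in $E$, then $\phi(zx)=\phi(xz)=\phi(\sigma(z)x)$ for all $x\in E$, so $\sigma(z)=z$. Hence $w$ preserves every summand $W_i\otimes M_i$, and $\sigma$ preserves $\End(M_i)$. By the Skolem--Noether theorem, $\sigma(f_i)=b_i^{-1}f_ib_i$ for some $b_i\in GL(M_i)$. On $W_i\otimes M_i$, the operator $w\,(\id\otimes b_i^{-1})$ commutes with $\id\otimes\End(M_i)$, so it has the form $a_i\otimes\id$. Therefore
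\begin{equation}\label{eq:phi}
\phi(f)=\sum_i\tr(a_i)\tr(b_if_i),\qquad f\in E.
\end{equation}
Non-degeneracy forces $\tr(a_i)\neq0$.
\end{proof}

The pair $(a_i,b_i)$ is unique up to replacing it by $(ta_i,t^{-1}b_i)$ with $t\in\kk^\times$. The next result holds for any such choice.

\subsection{Trace identities}\label{ss:traces}

\begin{proposition}\label{prop:traces}
Suppose that the action of $H$ on $E$ factors through a quotient Hopf algebra $Q$. Let $j$ be an integer such that $S_Q^{2(j-1)}=\id$. Then there is a scalar $c\in\kk$ such that
\begin{equation}\label{eq:traces}
\tr(b_i^{-j})\;b_i^{\,j}=c\,\tr(a_i)\;b_i\qquad\text{for all } i .
\end{equation}
\end{proposition}
\begin{proof}
Let $\gamma=\sigma^{-j}|_E$. By \eqref{eq:sigma} and the hypothesis on $Q$,
\[
\gamma(x\ra h)=\gamma(x)\ra S^{-2j}(h)=\gamma(x)\ra S^{-2}(h).
\]
By Lemma~\ref{lem:regular}, the functional $f\mapsto\tr(\gamma L_f)$ on $E$ is invariant. Since $E^H=\kk1$, it equals $c\,\phi|_E$ for some $c\in\kk$. The operator $\gamma L_f$ acts on $\End(M_i)$ by $x\mapsto b_i^{\,j}f_i\,x\,b_i^{-j}$, so
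\[
\tr(\gamma L_f)=\sum_i\tr(b_i^{-j})\tr(b_i^{\,j}f_i).
\]
Compare this with \eqref{eq:phi}, in which the $f_i$ are arbitrary.
\end{proof}

We will use $j=1$, which imposes no condition on $Q$, as well as $j=0$ and $j=-1$.

\subsection{Proportionality of dimensions}\label{ss:PF}

\begin{proposition}\label{prop:PF}
The rational number $\dim M_i/\dim W_i$ does not depend on $i$.
\end{proposition}
\begin{proof}
For a left $E$-module $M$, let $\Phi(M)=H\otimes M$ with the $E$-action
\[
f\cdot(h\otimes m)=h_1\otimes(f\ra h_2)\,m .
\]
This defines an additive functor on $E$-modules. Put $d=\dim H$. Consider the bijections
\begin{align*}
\Phi(V)&\longrightarrow H\otimes V, & h\otimes v&\longmapsto h_1\otimes h_2v,\\
H\otimes E&\longrightarrow\Phi(E), & h\otimes x&\longmapsto h_1\otimes(x\ra h_2),
\end{align*}
where $E$ acts on $H\otimes V$ and on $H\otimes E$ through the second factor only. The first map is $E$-linear by \eqref{eq:commute}. The second is $E$-linear because $E$ is a module algebra. Hence
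\begin{equation}\label{eq:eigen}
\Phi(V)\cong V^{\oplus d},\qquad \Phi(E)\cong E^{\oplus d}.
\end{equation}

Next, $\Phi(M)$ is faithful whenever $M\neq0$. Indeed, applying $\eps\otimes\id$ shows that its annihilator lies in $\{f\in E\mid(f\ra H)M=0\}$. This set is a proper $H$-stable ideal, so it is zero by Lemma~\ref{lem:simple}. Consequently, the matrix $P$ of multiplicities $P_{li}=[\Phi(M_i):M_l]$ has strictly positive entries.

The multiplicity of $M_i$ is $\dim W_i$ in $V$ and $\dim M_i$ in $E$. By \eqref{eq:eigen}, both $(\dim W_i)_i$ and $(\dim M_i)_i$ are positive eigenvectors of $P$. They are proportional by the Perron--Frobenius theorem.
\end{proof}

\subsection{The commutant of the coinvariants}\label{ss:commutant}

\begin{lemma}\label{lem:commutant}
Let $\pi\colon H\to Q$ be a surjection of Hopf algebras with coinvariants $K$. Then $E=\End_K(V)$ is a stable subalgebra, and the action of $H$ on $E$ factors through $Q$. In \eqref{eq:decomp}, the $W_i$ are the simple $K$-modules occurring in $V$, and
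\begin{equation}\label{eq:a}
x\,a_i=a_i\,S^2(x)\quad\text{on } W_i,\qquad x\in K .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Kss} and the double centralizer theorem, $E$ is semisimple and the $W_i$ are as stated. Lemma~\ref{lem:w} and $S^2(K)=K$ give $\sigma(E)=E$. For $f\in E$, $x\in K$ and $h\in H$, the last property in \eqref{eq:K} gives
\[
x\,(f\ra h)=S(h_1)\,\bigl(h_2xS(h_3)\bigr)\,f\,h_4=S(h_1)\,f\,h_2xS(h_3)h_4=(f\ra h)\,x .
\]
Thus $E$ is stable.

Since $\Delta(K)\subseteq H\otimes K$, we also have $f\ra x=S(x_1)x_2f=\eps(x)f$. So $K^+H$ acts by zero on $E$, and $K^+H=\ker\pi$ by (F1). Finally, \eqref{eq:a} follows by restricting $xw=wS^2(x)$ to $W_i\otimes M_i$.
\end{proof}

\section{The antipode of an extension}\label{sec:extensions}

We now prove the two extension theorems. The fourth power is treated in Section~\ref{ss:fourth}, using only the trace identities. The square is treated in Section~\ref{ss:square}, where Proposition~\ref{prop:PF} is needed as well.

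\subsection{The fourth power}\label{ss:fourth}

\begin{theorem}\label{thm:fourth}
Let $H$ be a semisimple Hopf algebra which is an extension of $Q$ by $K$. If the fourth power of the antipode is the identity on $K$ and on $Q$, then it is the identity on $H$.
\end{theorem}
\begin{proof}
Let $V$ be a simple $H$-module and $E=\End_K(V)$. We must show that $w^2$ is a scalar. Write $w=\bigoplus_ia_i\otimes b_i$ as in Proposition~\ref{prop:factor}. By \eqref{eq:a} and the hypothesis on $K$, the operator $a_i^2$ commutes with $K$ on the simple module $W_i$. It is therefore a scalar, and after rescaling $(a_i,b_i)$ we may assume that $a_i^2=\id$.

Since $K$ is a Hopf subalgebra, it is also the algebra of coinvariants of $H^{\cop}\to Q^{\cop}$. So Lemma~\ref{lem:commutant} applies to $H^{\cop}$, with the same algebra $E$ and with $w^{-1}=\bigoplus_ia_i^{-1}\otimes b_i^{-1}$ in place of $w$. Proposition~\ref{prop:traces} for $H^{\cop}$ and $j=1$ gives a scalar $c'$ with
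\begin{equation}\label{eq:cop}
\tr(b_i)=c'\tr(a_i^{-1})=c'\tr(a_i)\qquad\text{for all } i .
\end{equation}
Here $c'\neq0$, because $\sum_i\tr(a_i)\tr(b_i)=\tr(w)\ne0$.

Since $S_Q^4=\id$, Proposition~\ref{prop:traces} also applies to $H$ with $j=-1$. It gives a scalar $c$ with
\[
\tr(b_i)\,b_i^{-1}=c\,\tr(a_i)\,b_i\qquad\text{for all } i .
\]
Substitute \eqref{eq:cop} and cancel $\tr(a_i)\ne0$ to get $c'b_i^{-1}=c\,b_i$. Hence $c\neq0$ and $b_i^2=(c'/c)\,\id$ for all $i$. Therefore $w^2=(c'/c)\,\id_V$.
\end{proof}

\subsection{The square}\label{ss:square}
The multiplicities with which simple $K$-modules occur in $V$ might a priori all vanish in $\kk$. In that case the identity \eqref{eq:traces} for $\End_K(V)$ and $j=0$ would be empty. We avoid this by passing to a smaller stable subalgebra.

\begin{theorem}\label{thm:square}
Let $H$ be a semisimple Hopf algebra, and let $\pi\colon H\to Q$ be a surjection of Hopf algebras with coinvariants $K$. If $Q$ is involutory and $S^2|_K=\id$, then $H$ is involutory. In particular, an extension of involutory semisimple Hopf algebras is involutory.
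\end{theorem}
\begin{proof}
Let $V$ be a simple $H$-module. We must show that $w$ is a scalar. Since $S^2|_K=\id$, Lemma~\ref{lem:w} shows that $w\in\End_K(V)$. The semisimple part $w_s$ of $w$ is a polynomial in $w$, so it lies in $\End_K(V)$ too. Let
\[
E=\{f\in\End_K(V)\mid fw_s=w_sf\}.
\]
This is the centralizer of a diagonalizable element in a product of matrix algebras, so it is semisimple. It contains $w$, so $\sigma(E)=E$.

The semisimple part of $\sigma$ is conjugation by $w_s$. Hence $E$ is the generalized $1$-eigenspace of $\sigma$ on $\End_K(V)$. The action of $H$ on $\End_K(V)$ factors through the involutory Hopf algebra $Q$, so it commutes with $\sigma$ by \eqref{eq:sigma}. It therefore preserves $E$. Thus $E$ is a stable subalgebra on which $H$ acts through $Q$.

Decompose $V$ with respect to $E$ as in \eqref{eq:decomp}, and put $n_i=\dim W_i$ and $m_i=\dim M_i$. As $w\in E$, we may take $a_i=\id$. Proposition~\ref{prop:factor} then shows that every $n_i$ is non-zero in $\kk$. As $w_s$ is central in $E$, each $b_i$ has a single eigenvalue $\zeta_i$. Hence
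\[
0\neq\tr(w)=\sum_i n_im_i\zeta_i ,
\]
and so at least one $m_i$ is non-zero in $\kk$.

Proposition~\ref{prop:traces} with $j=0$ gives a scalar $c$ such that
\[
m_i\,\id=c\,n_i\,b_i\qquad\text{for all } i .
\]
By the previous paragraph $c\ne0$, so $b_i$ is multiplication by $m_i/(c\,n_i)\in\kk$. By Proposition~\ref{prop:PF}, the equality $m_in_l=m_ln_i$ holds in $\mathbb Z$ for all $i$ and $l$, and hence it holds in $\kk$. So the scalar $m_i/(c\,n_i)$ is independent of $i$, and $w$ is a scalar.
\end{proof}

\begin{corollary}\label{cor:commutative}
Let $H$ be a semisimple Hopf algebra with an involutory quotient $Q$. If the algebra of coinvariants $K$ is commutative, then $H$ is involutory. This applies whenever $\dim H\le4\dim Q$.
\end{corollary}
\begin{proof}
Suppose that $K$ is commutative, and let $V$ be a simple $H$-module. The modules $W_i$ in Lemma~\ref{lem:commutant} are one-dimensional. By \eqref{eq:a}, the elements $x$ and $S^2(x)$ act identically on $V$ for every $x\in K$. Since $V$ is arbitrary, $S^2|_K=\id$, and Theorem~\ref{thm:square} applies.

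If $\dim H\le4\dim Q$, then $\dim K\le4$ by (F1). The semisimple algebra $K$ has the one-dimensional representation $\eps$, so it has no room for a larger matrix block. Hence it is commutative.
\end{proof}

\section{Reduction to simple Hopf algebras}\label{sec:reduction}

\subsection{Composition factors}
A Hopf algebra $H\neq\kk$ is \emph{simple} if its only normal Hopf subalgebras are $\kk$ and $H$. Composition factors are defined recursively. If $H$ is simple, its only factor is $H$. Otherwise, choose a proper normal Hopf subalgebra $K\ne\kk$, and take the factors of $K$ together with those of $H/K^+H$. The result is independent of the choices \cite{AM}, although we do not need this. By Lemma~\ref{lem:Kss}, the composition factors of a semisimple Hopf algebra are semisimple.

\begin{theorem}\label{thm:reduction}
Let $r\in\{2,4\}$. A semisimple Hopf algebra satisfies $S^r=\id$ if and only if each of its composition factors does. Consequently, the following are equivalent for an algebraically closed field $\kk$.
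\begin{enumerate}
\item Every semisimple Hopf algebra over $\kk$ satisfies $S^r=\id$.
\item Every simple semisimple Hopf algebra over $\kk$ satisfies $S^r=\id$.
\end{enumerate}
\end{theorem}
\begin{proof}
The identity $S^r=\id$ passes to Hopf subalgebras and to quotients. The converse follows by induction on the dimension, from Theorem~\ref{thm:square} when $r=2$ and from Theorem~\ref{thm:fourth} when $r=4$.
\end{proof}

\begin{corollary}\label{cor:factors}
Let $H$ be a semisimple Hopf algebra each of whose composition factors is commutative, cocommutative or cosemisimple. Then $H$ is involutory, and the dimension of every simple $H$-module is non-zero in $\kk$.
\end{corollary}
\begin{proof}
Commutative and cocommutative Hopf algebras are involutory. So are Hopf algebras that are both semisimple and cosemisimple \cite{LR2,EG}. Hence $H$ is involutory by Theorem~\ref{thm:reduction}. On a simple module $V$ we may then take $w=\id$, and Lemma~\ref{lem:w} gives $\dim V=\tr(w)\neq0$.
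\end{proof}

\begin{remark}
A counterexample to Kaplansky's fifth conjecture of least dimension over $\kk$ is simple and is not cosemisimple. By Theorem~\ref{thm:square}, the square of its antipode is non-trivial on the coinvariants of every proper quotient. By Corollary~\ref{cor:commutative}, all these algebras of coinvariants are non-commutative.
\end{remark}

\subsection{Examples}

\begin{example}
Let $\operatorname{char}\kk=p>0$, and let $G$ be a finite group of order divisible by $p$. Let $A$ be any semisimple and cosemisimple Hopf algebra. Every extension of $A$ by $\kk^G$, or of $\kk^G$ by $A$, is semisimple. It is not cosemisimple, so the lifting theorem of \cite{EG} does not apply to it. By Theorem~\ref{thm:square} it is involutory, whatever the action, coaction and cocycles that define it. The same holds for iterated extensions of such Hopf algebras, which include the semisimple Hopf algebras that are semisolvable in the sense of \cite{MW}.
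\end{example}

\begin{example}\label{ex:radford}
Semisimplicity cannot be omitted from Theorems~\ref{thm:fourth} and~\ref{thm:square}. Let $\operatorname{char}\kk=p>0$, and consider Radford's Hopf algebra of dimension $p^2$ \cite{Rad}. It is generated by $z$ and $x$, with
\begin{gather*}
z^p=1,\qquad x^p=x,\qquad zx-xz=z(z-1),\\
\Delta(z)=z\otimes z,\qquad\Delta(x)=x\otimes1+z\otimes x .
\end{gather*}
It is an extension of $\kk[x]/(x^p-x)$ by the group algebra $\kk\langle z\rangle$. Both of these are commutative, hence involutory, and the quotient is even semisimple. However,
\[
S^2(x)=z^{-1}xz=x+1-z ,
\]
so $S^2$ has order $p$. In particular $S^4\neq\id$ when $p$ is odd.
\end{example}

\end{document}
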